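\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Biharmonic submersions with singular fibers]{Biharmonic Riemannian submersions with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 53C43, 53C12}
\keywords{Biharmonic maps, Riemannian submersions, singular Riemannian foliations, adjoint orbits, symmetric spaces.}

\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize Wang and Ou proved that biharmonic Riemannian submersions from $3$-dimensional space forms onto surfaces are harmonic, and Maeta recently obtained the same conclusion for submersions defined on a whole Euclidean space. Non-harmonic examples appear once the fibers may degenerate. We determine all possible degenerations, in every dimension and with no assumption on the metric: at each singular point of a biharmonic singular Riemannian foliation, the slice is foliated by the adjoint orbits of a compact semisimple Lie algebra. We then classify the biharmonic singular Riemannian foliations of Euclidean spaces, and those with a singular leaf on simply connected irreducible compact symmetric spaces. In particular, this covers the orbit maps of all isometric actions with a singular orbit on these spaces.}
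\end{quote}

\section{Introduction and the main results}

We work in the smooth category, with connected ambient manifolds and with $\Delta={\rm Trace}\,\nabla^2$.

A map $\varphi:(M,g)\to(N,h)$ with tension field $\tau$ is {\em biharmonic} when it is stationary for $\int|\tau|^2$ under compactly supported variations. By Jiang's formula \cite{Ji}, this means that
\begin{equation}\label{BT}
\tau^2(\varphi):=\Delta^\varphi\tau-{\rm Trace}_g\,R^N(d\varphi,\tau)d\varphi=0,
\end{equation}
where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. It is {\bf proper biharmonic} if, in addition, $\tau\not\equiv0$.

Chen \cite{Ch} conjectured that no isometric immersion into a Euclidean space is proper biharmonic. Proofs have recently been given for hypersurfaces (see \cite{FHY} and its references) and for surfaces \cite{Wa}. The dual question, for Riemannian submersions, was opened by Wang and Ou with the following result.

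\medskip
{\bf Theorem} \cite{WO}. There is no proper biharmonic Riemannian submersion from a $3$-manifold of constant curvature onto a surface.
\medskip

Maeta and Shito \cite{MS} extended it to one-dimensional fibers over a base of any dimension $n\ge2$. For fibers of arbitrary dimension, Maeta \cite{Ma} proved that a biharmonic Riemannian submersion defined on all of $\R^m$ is harmonic. He also observed that the same holds on round spheres. His proofs rest on the classifications of the metric fibrations of these spaces. On the other hand, Caddeo \cite{Ca} had found that the distance from a point of $\R^3$ or $S^3$ is proper biharmonic. These functions are Riemannian submersions whose fibers collapse to a point.

Collapsing fibers are the usual situation, since they occur for every isometric action with a singular orbit. The natural setting for them is that of a {\em singular Riemannian foliation} $\F$ of a complete manifold $M^m$. This is a partition of $M$ into connected immersed submanifolds, the leaves, with two properties. The smooth vector fields tangent to the leaves span all their tangent spaces, and a geodesic orthogonal to one leaf is orthogonal to every leaf that it meets. The leaves of maximal dimension $k$ are called regular and the others singular. The regular leaves fill a connected open dense set $M_0$, on which they are locally the fibers of Riemannian submersions $\pi:\Omega\to N^n$, $n=m-k$. We call $\F$ {\bf biharmonic} if these submersions are biharmonic. Leaves need not be closed. Singular Riemannian foliations are not classified, even on $\R^m$.

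Our results use the following terms.
\begin{itemize}
\item The {\em strata} are the components of the sets on which the leaves have constant dimension.
\item At a point $x$ of a stratum $\Sigma$, the linearization of $\F$ induces a foliation of the normal space $\nu_x\Sigma$, the {\em slice foliation}.
\item A singular stratum $\Sigma$ with leaves $L$ is a {\em wall} if $\dim\Sigma-\dim L=n-1$. Its {\em multiplicity} is $k-\dim L$.
\item $\F$ is {\em polar} if each point lies on a complete immersed submanifold, a section, which meets all leaves and always does so orthogonally. It is {\em hyperpolar} if the sections are flat.
\item An {\bf adjoint foliation} is the partition of a compact semisimple Lie algebra $\g$, with an invariant inner product, into adjoint orbits.
\end{itemize}

The first result holds for every complete metric on $M$.

\medskip
{\bf Theorem \ref{T1}.} {\em If a singular Riemannian foliation is biharmonic, then its slice foliation at each singular point is an adjoint foliation. The walls are dense in the singular set, and they are minimal submanifolds of codimension three.}
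\medskip

On model spaces we obtain classifications.

\medskip
{\bf Theorem \ref{T2}.} {\em A singular Riemannian foliation of $\R^m$ is biharmonic if and only if it is congruent to the product of an adjoint foliation of some $\g$, possibly $\g=0$, with a foliation of $\R^{m-\dim\g}$ by parallel affine subspaces.}

\medskip
{\bf Theorem \ref{T3}.} {\em Let $M$ be a simply connected irreducible symmetric space of compact type. A singular Riemannian foliation of $M$ with a singular leaf is biharmonic if and only if it is hyperpolar and all its walls have multiplicity two.}

\medskip
{\bf Corollary \ref{C}.} {\em Let $\F$ be a biharmonic singular Riemannian foliation of $M$ with a singular leaf.

$(1)$ The regular leaves have dimension at least two, and $\F$ is not the orbit foliation of a torus.

$(2)$ If $M$ has positive sectional curvature, then $\F$ has codimension one.

$(3)$ If $M$ is a round sphere, then $\F$ is the foliation by adjoint orbits of the unit sphere of $\mathfrak{su}(2)\oplus\R$, $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, $\mathfrak{su}(3)$, $\mathfrak{so}(5)$ or $\g_2$. These five foliations are proper biharmonic.}
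\medskip

Caddeo's examples on $\R^3$ and $S^3$ are the cases $\mathfrak{su}(2)$ and $\mathfrak{su}(2)\oplus\R$. Maeta's theorem enters only in the part of Theorem \ref{T2} without singular leaves. The next example shows that his theorem does not extend to symmetric spaces of nonnegative curvature.

\medskip
{\bf Example.} {\em There is a proper biharmonic Riemannian submersion from $\R^3\times S^3$ onto a complete $3$-manifold of positive curvature} (Example \ref{E2}).
\medskip

The main tool is an expansion of (\ref{BT}) at a wall. Its three singular terms determine, in turn, the multiplicity of the wall, its mean curvature, and the Ricci curvature of the base in the normal direction. The rest of the proof draws on the theory of singular Riemannian foliations, in particular on \cite{AT, LT}. The use of Wilking's splitting of Jacobi fields \cite{Wi} in a symmetric space is inspired by Lytchak's work on polar foliations \cite{Ly}.

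We do not settle Chen's conjecture. We also do not classify biharmonic foliations without singular leaves on compact symmetric spaces, or local submersions which do not extend to a singular Riemannian foliation.

\section{The biharmonic equation of a Riemannian submersion}

This section gives two forms of the equation and the basic examples.

Let $\pi:M^m\to N^n$ be a Riemannian submersion. We identify functions and vector fields on $N$ with their pull-backs and horizontal lifts, which are called {\em basic}. The field $-\tau$ is the trace of the second fundamental form of the fibers. For $\psi\in C^\infty(N)$ we have
\begin{equation}\label{comp}
\Delta^M\psi=\Delta^N\psi+d\psi(\tau),\qquad \tau^2(\pi)=\Delta^\pi\tau+\Ric^N(\tau).
\end{equation}
For horizontal fields $X,Y$, let $A_XY=-A_YX$ be the vertical part of $\nabla_XY$. If $X,Y$ are orthonormal, O'Neill's formula \cite{On} reads
\begin{equation}\label{ON}
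K^N(X,Y)=K^M(X,Y)+3|A_XY|^2 .
\end{equation}

\begin{theorem}
Let $\psi\in C^\infty(N)$, let $w=\Delta^M\psi-\Delta^N\psi$, and let $e_1,\dots,e_n$ be a horizontal orthonormal frame. Then
\begin{equation}\label{main}
\begin{split}
\la\tau^2(\pi),\nabla\psi\ra={}&\Delta^Mw-2\sum_i\nabla^2\psi(\nabla^\pi_{e_i}\tau,e_i)\\
&-\la\tau,\nabla\Delta^N\psi\ra-\nabla^2\psi(\tau,\tau),
\end{split}
\end{equation}
where $\nabla^2\psi$ is the Hessian on $N$.
\end{theorem}

\begin{proof}
A vector field $Z$ on $N$ satisfies $\Delta^\pi Z=\Delta^NZ+\nabla_\tau Z$. The Bochner formula therefore gives
\begin{equation}\label{boch}
\Delta^\pi\nabla\psi=\nabla\Delta^N\psi+\Ric^N(\nabla\psi)+\nabla_\tau\nabla\psi .
\end{equation}
By (\ref{comp}), $w=\la\tau,\nabla\psi\ra$. Since $\nabla\psi$ is parallel along the fibers,
\[
\Delta^Mw=\la\Delta^\pi\tau,\nabla\psi\ra+2\sum_i\nabla^2\psi(\nabla^\pi_{e_i}\tau,e_i)+\la\tau,\Delta^\pi\nabla\psi\ra .
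\]
Now substitute (\ref{boch}) and use the second formula in (\ref{comp}).
\end{proof}

Taking $\psi=\log u^2$ in (\ref{boch}) gives a known special case (compare \cite{Oni, AO, Ma}).

\begin{corollary}
If $\tau=\nabla\log u^2$ for a nowhere vanishing $u\in C^\infty(N)$, then
\begin{equation}\label{grad}
\tau^2(\pi)=2\nabla\Big(\frac{\Delta^Nu}{u}\Big)+4\,\frac{\Ric^N(\nabla u)}{u}.
\end{equation}
\end{corollary}

For the orbit map of a compact group, one can take $u^2$ to be the volume of the orbits.

\begin{example}\label{E1}
Every nonzero adjoint foliation is proper biharmonic.
\end{example}

Indeed, the base is an open Weyl chamber in a Cartan subalgebra, so it is flat. The volume of the orbits is proportional to $u^2$, where $u$ is the product of the positive roots. The polynomial $u$ is harmonic, because $\Delta u$ is anti-invariant under the Weyl group and has smaller degree than $u$. Hence (\ref{grad}) vanishes.

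\begin{example}\label{E2}
Give the group $S^3$ of unit quaternions the round metric of radius $2$, and let $\R^3$ be the space of imaginary quaternions. The quotient map
\[
\pi:\R^3\times S^3\to\R^3,\qquad \pi(x,p)=p^{-1}xp,
\]
of the free action $q\cdot(x,p)=(qxq^{-1},qp)$ is proper biharmonic.
\end{example}

The base is a Cheeger deformation \cite{Che} of $\R^3$. Put $r=|x|$ and $u=\sqrt{1+r^2}$. Then the base metric is $dr^2+(r/u)^2g_{S^2}$, which is complete and positively curved. The Killing fields of the action have Gram matrix $(1+r^2)I-xx^T$, so the volume of the fibers is proportional to $u^2$. One computes
\[
\frac{\Delta^Nu}{u}=\frac{3}{u^4},\qquad \Ric^N(\partial_r)=\frac{6}{u^4}\,\partial_r,\qquad u'=\frac ru .
\]
The two terms of (\ref{grad}) are thus $-24ru^{-6}\partial_r$ and $24ru^{-6}\partial_r$, and they cancel.

\section{Proofs of the main results}

In this section $\F$ is a singular Riemannian foliation of a complete manifold $M^m$, with regular leaves of dimension $k$ and codimension $n$. The letter $L$ denotes the leaf through the point under consideration, and $N$ denotes a local base. A plaque is a small connected open piece of a leaf. A {\em cone foliation} is a singular Riemannian foliation of a Euclidean space having $\{0\}$ as a leaf. Its leaves lie in spheres about $0$, and it is invariant under dilations \cite{Mo}. We use the following known facts.

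\medskip\noindent
{\bf (F1)} \cite[Chapter 6]{Mo}, \cite{LT}. The strata form a locally finite family of submanifolds, and $\F$ restricts to a regular Riemannian foliation on each of them. Locally, leaves keep a constant distance from plaques. Each point $x$ has a neighborhood with a diffeomorphism into $T_xM$, sending $x$ to $0$ with differential the identity, which carries $\F$ to a dilation invariant singular Riemannian foliation $\F_x$ of $T_xM$. If $\Sigma$ is the stratum of $x$, then $\F_x$ is the product of the foliation of $T_x\Sigma$ by translates of $T_xL$ and the slice foliation of $\nu_x\Sigma$. The latter is a cone foliation whose only point leaf is $\{0\}$.

\smallskip\noindent
{\bf (F2)} \cite{AT}. If $X$ is a basic field along a plaque of a regular leaf, then $q\mapsto\exp X(q)$ has constant rank and its image is open in a leaf.

\smallskip\noindent
{\bf (F3)} \cite[Theorem 1.4]{LT}. If $\F_x$ is polar, then the curvature of the local bases is bounded on the regular points near $x$.

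\smallskip\noindent
{\bf (F4)} \cite{Al}. If $A=0$ on $M_0$, then $\F$ is polar.

\smallskip\noindent
{\bf (F5)} \cite{GG, LW}. A regular Riemannian foliation of a round sphere, of positive dimension and codimension, either consists of the orbits of a locally free isometric action of $\R$ or $S^3$, or is the Hopf fibration of $S^{15}$ by $7$-spheres.

\smallskip\noindent
{\bf (F6)} \cite{Te, BCO}. A submanifold of $\R^m$ is isoparametric if its normal bundle is flat and its principal curvatures along parallel normal fields are constant. Up to a translation, a connected one is open in the product of a compact isoparametric submanifold, full in a subspace $W$, and an affine subspace of $W^\perp$. The regular leaves of a polar cone foliation are compact isoparametric submanifolds. The singular points in a section form the mirrors of a finite reflection group, and a point on only one mirror lies on a wall.

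\smallskip\noindent
{\bf (F7)} A full compact isoparametric submanifold all of whose multiplicities are two is a principal adjoint orbit. Indeed, its irreducible factors are orbits of isotropy representations of symmetric spaces, by \cite{Car, OT, Mi} in rank two and by \cite{Th} in higher rank. The compact symmetric spaces with all multiplicities two are locally group manifolds.
\medskip

\begin{lemma}\label{Lslice}
If $\F$ is biharmonic, then so are all its slice foliations.
\end{lemma}

\begin{proof}
Transfer the metric $g$ to $T_xM$ by (F1). Let $g_\lambda$ be $\lambda^{-2}$ times its pull-back under dilation by $\lambda$. Then $\F_x$ is biharmonic for each $g_\lambda$, and $g_\lambda$ converges to the Euclidean metric in $C^\infty_{\rm loc}$ as $\lambda\to0$. For a fixed local submersion defining $\F_x$, the base metrics and the bitension fields converge as well. So $\F_x$ is biharmonic for the Euclidean metric. Its affine factor contributes nothing to the bitension field.
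\end{proof}

Let $\Sigma$ be a wall of multiplicity $d$. Its slice foliation has codimension one, so it consists of the concentric spheres in $\R^{d+1}$. We work in a small tube around a point of $\Sigma$. Let $s$ be the distance to $\Sigma$. Let $y=(y^1,\dots,y^{n-1})$ be a submersion defining $\F|_\Sigma$, extended to the tube by the nearest point projection. By (F1), $s$ and $y$ are constant on plaques. Counting dimensions shows that $\pi=(s,y)$ defines $\F$ on $\{s>0\}$. At $x\in\Sigma$, the vectors $\nabla y^i$ span
\[
H^\Sigma_x:=T_x\Sigma\cap(T_xL)^\perp .
\]

The base metric is $ds^2+h_s$, with $h_s^{ij}=\la\nabla y^i,\nabla y^j\ra$. These functions are smooth on the whole tube and depend only on $(s,y)$. Restricting them to geodesics which cross $\Sigma$ orthogonally, we see that {\em $h_s$ extends smoothly and evenly across $s=0$}. Let $\rho(y)$ be the value of $\Ric^N(\partial_s,\partial_s)$ at $s=0$. Evenness and the Riccati equation give, on $N$,
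\begin{equation}\label{base}
\nabla^2s=O(s),\qquad \Delta^Ns=-\rho s+O(s^3).
\end{equation}

\begin{lemma}\label{Lwall}
If $\F$ is biharmonic, then $d=2$, the wall $\Sigma$ is minimal, and $\rho=0$.
\end{lemma}

\begin{proof}
We use polar coordinates $(s,\theta)$, where $\theta$ ranges over the unit normal bundle of $\Sigma$. Let $\Delta_s$ be the Laplacian of the level set of $s$, and let $\Delta_S$ be that of the unit normal spheres $S^d$. In Fermi coordinates one sees that $s^2\Delta_s$ is a family of operators, smooth up to $s=0$, with value $\Delta_S$ at $s=0$. Moreover,
\[
\Delta^M=\partial_s^2+(\Delta^Ms)\,\partial_s+\Delta_s,\qquad
\Delta^Ms=\frac ds+a+bs+O(s^2).
\]
Here $a$ and $b$ are functions of $\theta$, and $a=-{\rm Trace}\,S_\theta$, with $S_\theta$ the shape operator of $\Sigma$. The remainder is $s^2$ times a smooth function of $(s,\theta)$.

Apply (\ref{main}) with $\psi=s$. By (\ref{base}),
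\[
w=\frac ds+a+(b+\rho)s+O(s^2),
\]
with a remainder of the same kind. Write $\tau=w\,\partial_s+\tau^j\partial_{y^j}$. The functions $\tau^j=\Delta^My^j-\Delta^Ny^j$ are bounded and have bounded gradients. The form $\nabla^2s$ annihilates $\partial_s$ and is $O(s)$, and $w\nabla\partial_s$ is bounded. So the two terms of (\ref{main}) which contain $\nabla^2s$ are bounded. Also $\la\tau,\nabla\Delta^Ns\ra=-d\rho/s+O(1)$. Hence
\begin{equation}\label{exp}
\Delta^Mw+\frac{d\rho}{s}=O(1).
\end{equation}

Since $a$ is linear in $\theta$, we have $\Delta_Sa=-da$. The terms of $w$ therefore contribute as follows:
\begin{align*}
\Delta^M\Big(\frac ds\Big)&=\frac{d(2-d)}{s^3}-\frac{da}{s^2}-\frac{db}{s}+O(1),\\
\Delta^Ma&=-\frac{da}{s^2}+O\Big(\frac1s\Big),\\
\Delta^M\big((b+\rho)s\big)&=\frac{d(b+\rho)+\Delta_Sb}{s}+O(1).
\end{align*}
The remainder of $w$ contributes $O(1)$.

The coefficient of $s^{-3}$ in (\ref{exp}) gives $d=2$. The coefficient of $s^{-2}$ gives $a\equiv0$, so $\Sigma$ is minimal and the second line above vanishes identically. The coefficient of $s^{-1}$ then gives $\Delta_Sb+4\rho=0$. Integrating over a normal sphere, on which $\rho$ is constant, we get $\rho=0$.
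\end{proof}

In the next three lemmas, {\em $M$ is a Euclidean space or a symmetric space of compact type}. We put $R_X=R^M(\,\cdot\,,X)X$. This operator is nonnegative, and $K^M(X,Y)=0$ if and only if $R_XY=0$. The curvature tensor of $M$ is constant in a parallel frame along any geodesic.

\begin{lemma}\label{Lprod}
Let $\F$ be biharmonic and let $\Sigma$ be a wall. Then $h_s$ does not depend on $s$, so that $\partial_s$ is parallel on the base. Moreover, $R_\theta Y=0$ for all $\theta\in\nu_x\Sigma$ and $Y\in H^\Sigma_x$.
\end{lemma}

\begin{proof}
Let $y$ be one of the $y^i$ and put $Y=\nabla y(x)$. Let $\gamma(s)=\exp(s\theta)$, where $\theta\in\nu_x\Sigma$ is a unit vector. By (\ref{ON}) the base has nonnegative curvature, and $\rho=0$ by Lemma \ref{Lwall}. So, as $s\to0$ along $\gamma$, both $K^M(\partial_s,\nabla y)$ and $A_{\partial_s}\nabla y$ tend to zero. The first statement gives $R_\theta Y=0$.

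The horizontal part of $\nabla_{\partial_s}\nabla y$ also tends to zero, because $h_s$ is even. Hence $\nabla_\theta\nabla y=0$ at $x$. Since $\nabla y$ is tangent to $\Sigma$ along $\Sigma$, this gives $\la S_\theta Y,v\ra=\la\nabla_v\nabla y,\theta\ra=0$ for all $v\in T_x\Sigma$.

Let $Y(s)$ be the parallel transport of $Y$ along $\gamma$. Let $J$ be the Jacobi field of a variation of $\gamma$ through geodesics normal to $\Sigma$. Then $\la J,Y(s)\ra''=0$, and the first derivative at $0$ is $-\la S_\theta J(0),Y\ra=0$. Therefore
\[
\la J(s),Y(s)\ra=\la J(0),Y\ra=dy(J(s)).
\]
These fields span $T_{\gamma(s)}M$ for small $s>0$. So $\nabla y=Y(s)$ along $\gamma$, and the $h^{ij}_s$ are independent of $s$.
\end{proof}

Suppose now that a local base is a product $C\times B$, with $C$ open in a Euclidean space $\mathcal E\neq0$. We regard each $e\in\mathcal E$ as a basic field. It is locally a gradient, and (\ref{ON}) shows that
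\begin{equation}\label{par}
\nabla_Xe=0,\qquad R_eX=0\qquad\text{for every horizontal }X .
\end{equation}
By the symmetry of the Hessian, $\nabla_ve$ is vertical for vertical $v$.

Fix a point $q$ over this base and put $\gamma(t)=\exp(te(q))$. Let $P_t$ be parallel transport along $\gamma$. Let $H_t$ and $V_t$ be the images under $P_t$ of the horizontal and vertical spaces at $q$. For $v\in V_0$, let $J_v$ be the Jacobi field with $J_v(0)=v$ and $J_v'(0)=\nabla_ve$. Finally, let $D$ be a submanifold of $\pi^{-1}(\{c\}\times B)$, $c\in C$, which $\pi$ maps diffeomorphically onto an open subset of $\{c\}\times B$. Define
\[
\Psi:D\times\mathcal E\to M,\qquad \Psi(q,e)=\exp e(q).
\]

\begin{lemma}\label{Ltrans}
In this situation the following hold.

$(a)$ For all $t$, $J_v(t)\in T_{\gamma(t)}L\subset V_t$. If $J_v(t)=0$, then $J_v'(t)$ lies in $V_t$ and is orthogonal to $T_{\gamma(t)}L$.

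$(b)$ The point $\gamma(t)$ is regular if and only if $v\mapsto J_v(t)$ is injective. This holds for all $t$ outside a discrete set. At such times $H_t$ is the horizontal space, and $P_t$ carries the curvature tensor of the base at $q$ to that at $\gamma(t)$.

$(c)$ Where $\Psi$ takes regular values, its composition with a local submersion defining $\F$ is a local isometry from $B\times\mathcal E$ to the local base.

$(d)$ The preimage under $\Psi$ of the singular strata other than walls is contained in a countable union of submanifolds of codimension at least two.
\end{lemma}

\begin{proof}
Let $\Phi_t(q)=\exp(te(q))$. By (\ref{par}), $d\Phi_t(X)=P_tX$ for horizontal $X$, while $d\Phi_t(v)=J_v(t)$. The function $\la J_v,P_tX\ra$ is affine in $t$, with zero initial value and derivative. So $J_v(t)\in V_t$. By (F2), $\Phi_t$ maps plaques into leaves, so $J_v(t)$ is tangent to $L$.

The determinant of $v\mapsto P_t^{-1}J_v(t)$ is analytic in $t$ and equals $1$ at $t=0$. Outside its discrete zero set, the leaf has dimension $k$ and tangent space $V_t$. A vector field $Z$ tangent to $\F$ is thus orthogonal to $H_t$ for a dense set of $t$, and hence for all $t$. This proves $T_{\gamma(t)}L\subset V_t$.

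The field $J_v$ comes from a variation through geodesics orthogonal to the leaves. Differentiating $\la Z,\gamma'\ra=0$ in this variation gives
\[
\la\nabla_{J_v}Z,\gamma'\ra+\la Z,J_v'\ra=0,
\]
which completes $(a)$.

At a regular point we have $T_{\gamma(t)}L=V_t$. There $J_v(t)=0$ forces $J_v'(t)=0$ by $(a)$, and so $v=0$. At such a time $\Phi_t$ is a local diffeomorphism which preserves the foliation and is isometric on horizontal spaces. It induces an isometry of local bases, and $(b)$ follows.

For a tangent vector $X+v$ of $D$, with $X$ horizontal and $v$ vertical, and for $\zeta\in\mathcal E$, we have
\[
d\Psi(X+v,\zeta)=P_1(X+\zeta)+J_v(1).
\]
This proves $(c)$. It also shows that $d\Psi$, followed by the projection to $(TL)^\perp$, is injective at every point. If $\Sigma'$ is a singular stratum other than a wall, then $\dim\Sigma'-\dim L\le n-2$. So $d\Psi^{-1}(T\Sigma')$ has codimension at least two. Two of the local defining functions of $\Sigma'$ therefore pull back to functions with independent differentials, which proves $(d)$.
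\end{proof}

\begin{lemma}\label{Lflat}
If some local base is flat on a nonempty open set, then $\F$ is hyperpolar.
\end{lemma}

\begin{proof}
Let $U\subset M_0$ be the open set of points near which the base is flat. Let $p\in U$, with horizontal space $H_p$. By (\ref{ON}), $A=0$ near $p$ and $R_XY=0$ for $X,Y\in H_p$. So $\exp H_p$ is flat and totally geodesic.

Extend $X\in H_p$ to a basic field. Since $A=0$, $\nabla_vX$ is vertical for vertical $v$. The Jacobi fields along $\exp(tX)$ with initial data $(v,\nabla_vX)$ span the vertical spaces as long as the geodesic stays in a foliation chart. As in the last proof, they remain orthogonal to the parallel transport of $H_p$. Hence $\exp H_p$ is horizontal in this chart. So the base is flat on a ball about $\pi(p)$ whose radius is locally bounded below on $M_0$.

It follows that $U$ is closed in the connected set $M_0$, so $U=M_0$. By (\ref{ON}) and (F4), $\F$ is polar. Its sections are flat, since at regular points they are locally isometric to the bases.
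\end{proof}

\begin{lemma}\label{Lcone}
Every biharmonic cone foliation of $\R^m$ is polar.
\end{lemma}

\begin{proof}
We use induction on $m$, and we may assume $k>0$. The stratum of a point $x\ne0$ contains the ray through $x$, so its slice has dimension less than $m$. By Lemma \ref{Lslice} and induction, $\F_x$ is polar for every $x\neq0$. There are two cases.

\smallskip
Case I: the origin is the only singular point. Put $r=|x|$. The foliation of the unit sphere has a single leaf, or is one of those in (F5). In the homogeneous cases, let $u^2=|K_1\wedge\dots\wedge K_k|$, where the $K_i$ are the Killing fields of a basis of the Lie algebra. This function is basic, because the groups are unimodular. In the other cases let $u^2=r^k$. In all cases $\tau=\nabla\log u^2$ and $u=r^{k/2}u_0$, with $u_0$ a positive basic function on the sphere.

Apply (\ref{main}) to $\psi=r^2/2$. Its Hessian is the metric, and $w=k$. We obtain $2\Delta^N\log u^2+|\nabla\log u^2|^2=0$, that is, $\Delta^Nu=0$. Locally $N$ is a cone over a manifold $N'$ of dimension $n-1$, so
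\[
\Delta^{N'}u_0+\frac k2\Big(\frac k2+n-2\Big)u_0=0 .
\]
At a minimum of $u_0$ on the sphere this gives $k/2+n-2\le0$. Hence $n=1$, and $\F$ is polar.

\smallskip
Case II: there is a singular point $x\ne0$. By (F6), $\F_x$ has a wall, so $\F$ has a wall by (F1). Let $q$ be a regular point near this wall and let $e=\partial_s$. By Lemmas \ref{Lprod} and \ref{Ltrans}$(b)$, the base curvature at $q+te(q)$ has norm $|R^N(q)|$ for arbitrarily large $t$. By dilation invariance, the base curvature at $e(q)+q/t$ has norm $t^2|R^N(q)|$.

These points converge to $e(q)\neq0$, and $\F_{e(q)}$ is polar. By (F3), $R^N(q)=0$. So the base is flat near the wall, and Lemma \ref{Lflat} applies.
\end{proof}

\begin{theorem}\label{T1}
If a singular Riemannian foliation is biharmonic, then its slice foliation at each singular point is an adjoint foliation. The walls are dense in the singular set, and they are minimal submanifolds of codimension three.
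\end{theorem}

\begin{proof}
By Lemmas \ref{Lslice} and \ref{Lcone}, the slice foliation is biharmonic and polar. By Lemma \ref{Lwall}, its multiplicities are all two. Its regular leaves are full, because $\{0\}$ is its only point leaf. So it is an adjoint foliation by (F7). The walls are dense in the singular set by (F1) and (F6), and Lemma \ref{Lwall} gives the remaining assertions.
\end{proof}

\begin{theorem}\label{T2}
A singular Riemannian foliation of $\R^m$ is biharmonic if and only if it is congruent to the product of an adjoint foliation of some $\g$, possibly $\g=0$, with a foliation of $\R^{m-\dim\g}$ by parallel affine subspaces.
\end{theorem}

\begin{proof}
These products are biharmonic by Example \ref{E1}. For the converse we use induction on $m$.

A Riemannian foliation of $\R^m$ without singular leaves is given by a Riemannian submersion defined on all of $\R^m$ \cite{FGLT, SW}. If this submersion is biharmonic, it is an orthogonal projection up to isometry \cite[Theorem 1.4 and its proof]{Ma}. So assume that $\F$ has a singular leaf. By Theorem \ref{T1} it has a wall.

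\smallskip
Step 1: analyticity. The regular leaves of a singular Riemannian foliation of $\R^m$ have basic mean curvature \cite{AR}. So $\psi\mapsto\Delta^N\psi+d\psi(\tau)$ is an elliptic operator on $N$, and locally its kernel contains a coordinate system. By (\ref{comp}), these coordinates pull back to harmonic functions on open subsets of $\R^m$. Hence $\F|_{M_0}$ and the base metrics are real analytic.

Since $M_0$ is connected, the space $\mathcal E$ of parallel vector fields has the same dimension on all small simply connected local bases. It is nonzero by Lemma \ref{Lprod}. Choose such a base near a wall and write it as $C\times B$, with $C$ open in $\mathcal E$. Then no open subset of $B$ has a nonzero parallel field.

\smallskip
Step 2: after shrinking, $\mathcal L=\pi^{-1}(\{c\}\times B)$ is isoparametric. By (\ref{par}) and the sentence following it, the fields $e\in\mathcal E$ form a parallel trivialization of the normal bundle of $\mathcal L$. Their shape operators $S_e$ therefore commute, and they vanish on horizontal vectors. So there are vectors $\eta_a(q)\in\mathcal E$ with
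\[
\det(I-S_e)=\prod_a\big(1-\la\eta_a(q),e\ra\big),\qquad q\in\mathcal L .
\]
We shrink $\mathcal L$ so that the distinct $\eta_a$ are smooth and have constant multiplicities.

By Lemma \ref{Ltrans}$(b)$, the point $q+e(q)$ is singular exactly when this determinant vanishes. By (F2), the $\eta_a$ are thus constant along plaques. Some $\eta_a$ is nonzero, since the wall is reached in the direction $-\partial_s\in\mathcal E$.

For $\eta_a\ne0$, consider the hypersurface $\{\la\eta_a(q),e\ra=1\}$ in $D\times\mathcal E$. By Lemma \ref{Ltrans}$(d)$, a dense set of its points is mapped by $\Psi$ into walls and lies on none of the other such hypersurfaces. Take one of these points, and let $s$ be the distance to the corresponding wall. On either side of the hypersurface, $s\circ\Psi$ has a parallel unit gradient on $B\times\mathcal E$, by Lemmas \ref{Lprod} and \ref{Ltrans}$(c)$. This gradient must be tangent to $\mathcal E$. So $s\circ\Psi$ is there a nonconstant affine function of $e$ alone, and it vanishes on the hypersurface. Hence $d\eta_a=0$ on a dense subset of $D$, and $\eta_a$ is constant. Its multiplicity is two, by (F2) and Lemma \ref{Lwall}.

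\smallskip
Step 3: splitting. By (F6) and (F7), after a translation we have $\R^m=\g\oplus\g^\perp$ with $\g\ne0$, and $\mathcal L$ is open in the product of a principal adjoint orbit and an affine subspace of $\g^\perp$. The tangent spaces of the orbit are spanned by eigenvectors with $\eta_a\neq0$, so they are vertical. Its normal spaces in $\g$ lie in $\mathcal E$, so they are horizontal. The same holds on the manifolds parallel to $\mathcal L$, which fill an open set.

Let $G$ be the adjoint group. On this open set the Killing fields of $G$ are tangent to $\F$, and the invariant polynomials of $\g$ are constant on plaques. By analyticity, both statements hold on $M_0$. By continuity, the invariant polynomials are constant on all leaves. In particular $\{0\}\times\g^\perp$ is a union of leaves, and it inherits a singular Riemannian foliation $\F''$.

Let $(z,y)\in M_0$, with $z$ regular in $\g$. Then $T_{(z,y)}L=T_z(Gz)\oplus T''$ for some $T''\subset\g^\perp$. Apply (F2) to the basic field $(-z,0)=-\nabla|z|^2/2$. It shows that $T''$ is the tangent space of the leaf of $\F''$ through $y$. So $\F$ agrees on an open dense set with the product of the adjoint foliation and $\F''$.

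Two singular Riemannian foliations which agree on an open dense set are equal. Indeed, by (F1), the normal vectors of any leaf are exactly the limits of normal vectors of leaves at regular points of that set. Thus $\F$ is this product. The factor $\F''$ is biharmonic, and induction applies.
\end{proof}

\begin{theorem}\label{T3}
Let $M$ be a simply connected irreducible symmetric space of compact type. A singular Riemannian foliation of $M$ with a singular leaf is biharmonic if and only if it is hyperpolar and all its walls have multiplicity two.
\end{theorem}

\begin{proof}
{\em Necessity.} Let $\F$ be biharmonic. By Theorem \ref{T1} it has a wall, and all walls have multiplicity two. By Lemma \ref{Lflat}, it suffices to show that the base is flat near one wall. We may assume $n\ge2$.

Apply Lemma \ref{Ltrans} with $e=\partial_s$ and $\mathcal E=\R e$. By part $(d)$, for almost every $q\in D$ the geodesic $\gamma(t)=\exp(te(q))$ meets no singular strata other than walls. Fix such a $q$, and put
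\[
E=\{X\in H_0:\ R^N(X,\,\cdot\,)=0\}.
\]
We claim that $E=H_0$. The base is a product near the wall, so the claim and continuity imply that it is flat on an open set.

Let $Y\in H_0$ be orthogonal to $E$. Let $\gamma(t_1)$ lie on a wall $\Sigma_1$, with associated functions $s_1$ and $y_1^i$. For $t\neq t_1$ near $t_1$,
\[
H_t=\R\nabla s_1\oplus{\rm span}\{\nabla y_1^i\},\qquad \nabla s_1\in P_tE,
\]
by Lemmas \ref{Lprod} and \ref{Ltrans}$(b)$. Letting $t\to t_1$, we obtain
\[
H^{\Sigma_1}_{\gamma(t_1)}\subset H_{t_1},\qquad P_{t_1}Y\in H^{\Sigma_1}_{\gamma(t_1)}.
\]
Suppose that $J_v(t_1)=0$. By Lemma \ref{Ltrans}$(a)$, $J_v'(t_1)$ is orthogonal to $H_{t_1}$ and to the leaf, so it is normal to $\Sigma_1$. By Lemma \ref{Lprod}, it spans with $P_{t_1}Y$ a plane of zero curvature, unless one of them vanishes.

Let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of the isometry algebra at $q$, and identify the tangent spaces along $\gamma$ with $\mathfrak p$ by $P_t$. Then $R_X=-(\ad X)^2$, and planes of zero curvature are abelian. We have $[Y,e]=0$ by (\ref{par}). So $[Y,J_v(t)]$ solves the linear equation $\xi''=(\ad e)^2\xi$, with zero initial data at $t_1$. By Lemma \ref{Ltrans}$(b)$, a nonzero $J_v$ can vanish only at singular points. We conclude that
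\begin{equation}\label{comm}
[Y,v]=0\quad\text{whenever $J_v$ has a zero.}
\end{equation}

The fields $J_v$, together with the parallel fields $P_tX$ for $X\in H_0\cap e^\perp$, span the $(m-1)$-dimensional space of Jacobi fields of the hypersurface $\{s={\rm const}\}$ along $\gamma$. The Riccati operator of this space is self-adjoint. Wilking's theorem \cite[Corollary 10]{Wi} states that, in nonnegative curvature, such a space is the orthogonal sum of its parallel fields and the span of its fields which have a zero.

A field of this space which has a zero is of the form $J_v$, and $R_e$ annihilates the parallel fields. So the range of $R_e$ lies in the span of the vectors $v$ in (\ref{comm}). Thus $Y$ commutes with $e$ and with $(\ad e)^2\mathfrak p$. Since $\ad e$ is semisimple, $Y$ commutes with the whole range of $\ad e$ in $\mathfrak k\oplus\mathfrak p$.

The subalgebra generated by this range is normalized by both the range and the kernel of $\ad e$. It is therefore a nonzero ideal, and it is invariant under the Cartan involution. As $M$ is irreducible, it equals $\mathfrak k\oplus\mathfrak p$. Hence $Y=0$, which proves the claim.

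\smallskip
{\em Sufficiency.} Let $\F$ be hyperpolar with all multiplicities two, and let $p$ be a regular point with horizontal space $H_p$. The vectors $X\in H_p$ for which $\exp X$ is singular form the mirrors of a cocompact affine Weyl group, and points on only one mirror are mapped to walls \cite{TT, Ly}. So there are a point $X_0$ and a reduced root system such that the mirrors are the zero sets of the factors of
\[
\delta(X)=\prod_{\alpha>0}\sin\alpha(X-X_0).
\]
By the Weyl denominator formula, $\Delta\delta$ is a constant multiple of $\delta$.

Take $X\in H_p$ such that the line $\R X$ is parallel to no mirror and meets no two mirrors in the same point. Let $S_X$ be the shape operator of the leaf. On the vertical space at $p$, which is invariant under $R_X$, put
\[
J(t)=\cos\big(t\sqrt{R_X}\big)-\frac{\sin(t\sqrt{R_X})}{\sqrt{R_X}}\,S_X,\qquad \vartheta(t)=\det J(t).
\]
Up to parallel transport, $J(t)$ is the differential of $q\mapsto\exp(tX(q))$ along the leaf. The order of a real zero of $\vartheta$ is the dimension of $\ker J(t)$, because $S_X$ is symmetric. By (F2), the real zeros of $\vartheta$ are those of $\delta(tX)$, and each is double.

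There are no other zeros. To see this, suppose that $J(t)v=0$ for a complex number $t$ and a complex vector $v\ne0$. Put $\phi(\sigma)=J(\sigma t)v$. Integration by parts, with the Hermitian product, gives
\[
t^2\int_0^1\la R_X\phi,\phi\ra\,d\sigma+t\,\la S_Xv,v\ra-\int_0^1|\phi'|^2\,d\sigma=0 .
\]
The coefficients are real, the first integral is nonnegative and the last is positive. So $t$ is real.

Both $\vartheta(t)$ and $\delta(tX)^2$ are entire functions of exponential type. By Hadamard's theorem,
\[
\vartheta(t)=e^{ct}\,\delta(tX)^2/\delta(0)^2
\]
for a real constant $c$. On the real axis $\vartheta$ grows at most polynomially, while $\delta(tX)$ is almost periodic. Hence $c=0$, and
\[
\la\tau(p),X\ra=-{\rm Trace}\,S_X=\vartheta'(0)=d(\log\delta^2)_0(X).
\]
Such vectors $X$ are dense in $H_p$.

Identify the local base with an open subset of $H_p$ by $\pi\circ\exp$. By (F2), all nearby points determine the same mirrors. So $\tau=\nabla\log\delta^2$ near $p$. The base is flat and $\Delta\delta/\delta$ is constant, so $\tau^2(\pi)=0$ by (\ref{grad}).
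\end{proof}

\begin{corollary}\label{C}
Let $\F$ be a biharmonic singular Riemannian foliation of $M$ with a singular leaf.

$(1)$ The regular leaves have dimension at least two, and $\F$ is not the orbit foliation of a torus.

$(2)$ If $M$ has positive sectional curvature, then $\F$ has codimension one.

$(3)$ If $M$ is a round sphere, then $\F$ is the foliation by adjoint orbits of the unit sphere of $\mathfrak{su}(2)\oplus\R$, $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, $\mathfrak{su}(3)$, $\mathfrak{so}(5)$ or $\g_2$. These five foliations are proper biharmonic.
\end{corollary}

\begin{proof}
By Theorem \ref{T1} there is a wall, and the leaves of its slice foliation are $2$-spheres. So $k\ge2$. For a torus action these leaves would be tori. This proves (1).

If $M$ has positive curvature and $n\ge2$, then (\ref{ON}) gives $\rho>0$. This contradicts Lemma \ref{Lwall}, which proves (2).

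On a sphere, $\F$ therefore has codimension one and multiplicities two. The cone over it is polar of codimension two. By (F7), it consists of the adjoint orbits of a nonabelian compact Lie algebra of rank two, and these are the five algebras listed. The five foliations are biharmonic by Theorem \ref{T3}. They are not harmonic, because $\tau$ is unbounded near a wall.
\end{proof}

\begin{thebibliography}{FGLT}
\bibitem[AO]{AO} M. A. Akyol and Y.-L. Ou, {\em Biharmonic Riemannian submersions}, Ann. Mat. Pura Appl. 198 (2019), 559--570.
\bibitem[Al]{Al} M. M. Alexandrino, {\em Proofs of conjectures about singular Riemannian foliations}, Geom. Dedicata 119 (2006), 219--234.
\bibitem[AR]{AR} M. M. Alexandrino and M. Radeschi, {\em Isometries between leaf spaces}, Geom. Dedicata 174 (2015), 193--201.
\bibitem[AT]{AT} M. M. Alexandrino and D. T\"oben, {\em Equifocality of a singular Riemannian foliation}, Proc. Amer. Math. Soc. 136 (2008), 3271--3280.
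\bibitem[BCO]{BCO} J. Berndt, S. Console and C. Olmos, {\em Submanifolds and holonomy}, 2nd ed., CRC Press, 2016.
\bibitem[Ca]{Ca} R. Caddeo, {\em Riemannian manifolds on which the distance function is biharmonic}, Rend. Sem. Mat. Univ. Politec. Torino 40 (1982), 93--101.
\bibitem[Car]{Car} \'E. Cartan, {\em Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. 45 (1939), 335--367.
\bibitem[Che]{Che} J. Cheeger, {\em Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.
\bibitem[Ch]{Ch} B.-Y. Chen, {\em Some open problems and conjectures on submanifolds of finite type}, Soochow J. Math. 17 (1991), 169--188.
\bibitem[FGLT]{FGLT} L. Florit, O. Goertsches, A. Lytchak and D. T\"oben, {\em Riemannian foliations on contractible manifolds}, M\"unster J. Math. 8 (2015), 1--16.
\bibitem[FHY]{FHY} Y. Fu, M.-C. Hong and D. Yang, {\em Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.
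\bibitem[GG]{GG} D. Gromoll and K. Grove, {\em The low-dimensional metric foliations of Euclidean spheres}, J. Differential Geom. 28 (1988), 143--156.
\bibitem[Ji]{Ji} G. Y. Jiang, {\em $2$-Harmonic maps and their first and second variational formulas}, Chin. Ann. Math. Ser. A 7 (1986), 389--402.
\bibitem[Ly]{Ly} A. Lytchak, {\em Polar foliations of symmetric spaces}, Geom. Funct. Anal. 24 (2014), 1298--1315.
\bibitem[LT]{LT} A. Lytchak and G. Thorbergsson, {\em Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010), 117--140.
\bibitem[LW]{LW} A. Lytchak and B. Wilking, {\em Riemannian foliations of spheres}, Geom. Topol. 20 (2016), 1257--1274.
\bibitem[Ma]{Ma} S. Maeta, {\em Biharmonic Riemannian submersions from space forms}, arXiv:2612.00646.
\bibitem[MS]{MS} S. Maeta and M. Shito, {\em Classification of biharmonic Riemannian submersions from manifolds with constant sectional curvature}, arXiv:2509.05939.
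\bibitem[Mi]{Mi} R. Miyaoka, {\em Isoparametric hypersurfaces with $(g,m)=(6,2)$}, Ann. of Math. 177 (2013), 53--110; errata, 183 (2016), 1057--1071.
\bibitem[Mo]{Mo} P. Molino, {\em Riemannian foliations}, Progress in Math. 73, Birkh\"auser, 1988.
\bibitem[On]{On} B. O'Neill, {\em The fundamental equations of a submersion}, Michigan Math. J. 13 (1966), 459--469.
\bibitem[Oni]{Oni} C. Oniciuc, {\em Biharmonic maps between Riemannian manifolds}, An. \c Stiin\c t. Univ. Al. I. Cuza Ia\c si Mat. 48 (2002), 237--248.
\bibitem[OT]{OT} H. Ozeki and M. Takeuchi, {\em On some types of isoparametric hypersurfaces in spheres II}, T\^ohoku Math. J. 28 (1976), 7--55.
\bibitem[SW]{SW} L. D. Speran\c ca and S. Weil, {\em The metric foliations on Euclidean spaces}, Math. Z. 295 (2020), 1295--1299.
\bibitem[Te]{Te} C.-L. Terng, {\em Isoparametric submanifolds and their Coxeter groups}, J. Differential Geom. 21 (1985), 79--107.
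\bibitem[TT]{TT} C.-L. Terng and G. Thorbergsson, {\em Submanifold geometry in symmetric spaces}, J. Differential Geom. 42 (1995), 665--718.
\bibitem[Th]{Th} G. Thorbergsson, {\em Isoparametric foliations and their buildings}, Ann. of Math. 133 (1991), 429--446.
\bibitem[Wa]{Wa} Z. Wang, {\em Chen's conjecture for surfaces in Euclidean space}, arXiv:2612.43909.
\bibitem[WO]{WO} Z.-P. Wang and Y.-L. Ou, {\em Biharmonic Riemannian submersions from $3$-manifolds}, Math. Z. 269 (2011), 917--925.
\bibitem[Wi]{Wi} B. Wilking, {\em A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. 17 (2007), 1297--1320.
\end{thebibliography}
\end{document}
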